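# Ambiguous Contracts by Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman, Peretz and Samuelson showed that a principal facing a max-min agent, with $n$ actions and $m$ outcomes, needs at most $\min\{m,n-1\}$ payment functions. Each can be taken to pay for a single outcome or, if payments must be monotone, to have a single step. We derive both statements, together with the reduction to consistent contracts, from one observation: each payment function in a contract lies above an average of simple ones. The proof uses no likelihood ratios and no earlier results. We also give short proofs of the accompanying results on monotone likelihood ratios and on mixed actions.

## 1 Introduction

Pay schedules are built from bonuses. A prize list is a sum of awards, one for each result, and a salary scale is a sum of raises, one for each threshold.

An agent who plans for the worst does no better when facing a set of bonuses than when facing their average. We show that this explains why optimal ambiguous contracts are simple.

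### 1.1 The Model

We use the hidden-action model of Dütting, Feldman, Peretz and Samuelson (2024), henceforth DFPS. A principal (she) announces several payment functions without saying which will apply. An agent (he) ranks his actions by the expected payment that they guarantee, net of cost. A contract is *consistent* if its payment functions all cost the principal the same amount under the action she recommends.

### 1.2 Our Contribution

Section 3 proves the structure theorem, which we take to be the main theorem of DFPS. This is their Theorem 1, with monotone counterpart Theorem 3. They reach it through three arguments.

1. Their Lemma 1 makes a contract consistent by rescaling its payment functions one at a time.
2. Their Theorem 1 reduces each incentive constraint to an inequality between a likelihood ratio and a ratio of expected payments.
3. Their Theorem 3 builds a step function for each deviation by maximizing a ratio of tail probabilities, with a separate construction when a tail vanishes.

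We replace all three with one short argument. Its only substantive step, inequality (2), is a statement about payment functions that involves no costs and no alternative actions.

The second of the original arguments is already short. We use its set of single-outcome functions and its way of discarding the unneeded ones, and its ratio inequality follows by taking expectations in (2). For consistent, unrestricted contracts alone, the saving is therefore modest. The larger saving is that the first and third arguments disappear with no added work.

The two-function results under monotone likelihood ratios (their Theorems 2 and 4) follow as a corollary, with provisos about ties. Section 4 gives a direct proof of their result on mixed actions (their Theorem 6). We do not revisit the ambiguity gap or ambiguity-proofness.

### 1.3 Implications

The proof needs only that each payment function be a sum of simple ones. It therefore applies unchanged to the non-negative combinations of any $d$ given payment functions, and shows that $\min\{d,n-1\}$ multiples of these suffice. For example, if pay must be non-decreasing and convex in the reward, then a flat wage and call options suffice.

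### 1.4 Related Literature

The theorems proved here are due to DFPS, whose model adapts the ambiguous mechanisms of Di Tillio, Kos and Messner (2017). The proof in DFPS is the closest to ours and the simplest earlier one that we know. Dütting, Feldman and Rashti (2025) characterize optimal contracts with a bounded number of payment functions, and note that their characterization, as stated, does not yield the single-outcome form. Dütting, Feldman and Talgam-Cohen (2024) survey the wider field.

Our ingredients are standard. A worst-case linear evaluation does not distinguish a set from its convex hull, as is familiar from Gilboa and Schmeidler (1989). Writing a monotone function as a mixture of steps underlies the extreme-point proof that posted prices are optimal (Manelli and Vincent, 2007; Börgers, 2015, Chapter 2). Section 4 adapts the nearest-point proof of the minimax theorem (von Neumann and Morgenstern, 1944), using the sum of squared excess payoffs found in Brown and von Neumann (1950).

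## 2 The Model

There are $n\ge2$ actions and $m$ outcomes, with rewards $r_1\le\dots\le r_m$. Action $k$ costs the agent $c_k\ge0$ and produces outcome $j$ with probability $p_{kj}$. Opting out is one of the actions.

A *payment function* is a vector $t\in\mathbb R^m_+$. It is *monotone* if $r_j\ge r_{j'}$ implies $t_j\ge t_{j'}$. Inequalities between vectors are coordinatewise. For a finite nonempty set $\tau$ of payment functions, write
$$
T_k(t)=\sum_j p_{kj}t_j
\qquad\text{and}\qquad
T_k(\tau)=\min_{t\in\tau}T_k(t).
$$
We call $T_k(\tau)$ the *guarantee* of action $k$.

**Definition 1 (Ambiguous contract).** An ambiguous contract $\langle\tau,i\rangle$ consists of such a set $\tau$ and a recommended action $i$. It is *incentive compatible* (IC) if
$$
T_k(\tau)-c_k\le T_i(\tau)-c_i\qquad\text{for all }k.
$$
It is *consistent* if $T_i(t)=T_i(\tau)$ for all $t\in\tau$, and *monotone* if every $t\in\tau$ is monotone.

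A consistent IC contract gives the principal the payoff $\sum_jp_{ij}r_j-T_i(\tau)$. For an inconsistent IC contract, this expression is her payoff under the member of $\tau$ that she likes best.

## 3 Optimal Ambiguous Contracts

Section 3.1 splits a payment function into simple pieces. Section 3.2 proves the structure theorem, and Section 3.3 specializes it to monotone likelihood ratios.

### 3.1 Simple Payment Functions

Let $e^j$ pay $1$ on outcome $j$, and let $f^j$ pay $1$ on every outcome whose reward is at least $r_j$. Both pay $0$ elsewhere.

**Definition 2 (SOP and step functions).** A *single-outcome payment* (SOP) function is a non-negative multiple of some $e^j$. A *step function* is a non-negative multiple of some $f^j$.

Step functions are monotone. The zero function counts as SOP, as it implicitly does in DFPS, whose construction returns it when the expected payment is zero.

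Every payment function is a sum of SOP functions, and every monotone one is a sum of step functions. With $t_0=0$, the two sums are
$$
t=\sum_j t_j\,e^j
\qquad\text{and}\qquad
t=\sum_j (t_j-t_{j-1})\,f^j. \tag{1}
$$
The second sum telescopes. Tied rewards cause no difficulty, since a monotone function pays them equally.

**Example 1 (Sums become averages).** Let the rewards be distinct, $p_i=(\tfrac12,\tfrac14,\tfrac14)$ and $t=(1,2,4)$, so that $T_i(t)=2$. Rescaling each term of (1) to have expected payment $2$ gives
$$
t=\tfrac14(4,0,0)+\tfrac14(0,8,0)+\tfrac12(0,0,8)
=\tfrac12(2,2,2)+\tfrac14(0,4,4)+\tfrac14(0,0,8).
$$
The principal can offer either triple in place of $t$. Action $i$ is still guaranteed $2$. No other guarantee rises, because a minimum is at most an average. ∎

### 3.2 The Structure Theorem

**Theorem 1 (Optimal ambiguous contracts).** *Let $\langle\tau,i\rangle$ be IC, whether consistent or not. Then there is a consistent IC contract $\langle\tau',i\rangle$ with $|\tau'|\le\min\{m,n-1\}$ such that:*

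1. *$T_i(\tau')=T_i(\tau)$.*
2. *All members of $\tau'$ are SOP functions.*

*If $\tau$ is monotone, the same holds with step functions in place of SOP functions.*

*Proof.* Read "simple" as "SOP" for the first claim and as "step" for the second. Put $T=T_i(\tau)$. If $T=0$, take $\tau'=\{0\}$, which preserves the guarantee of $i$ and raises no other. Otherwise, let $S$ be the set of simple functions $s$ with $T_i(s)=T$. There is at most one for each outcome, so $|S|\le m$.

Use (1) to write any $t\in\tau$ as a sum of simple functions. Delete the terms $u$ with $T_i(u)=0$. Each remaining term equals $\lambda s$, where $\lambda=T_i(u)/T>0$ and $s=u/\lambda\in S$. Hence
$$
t\ \ge\ \sum_j\lambda_js^j,
\qquad\text{with } s^j\in S \text{ and } \sum_j\lambda_j=\frac{T_i(t)}{T}\ge1. \tag{2}
$$
In particular, $S$ is nonempty. As payments are non-negative, every action $k$ has $T_k(t)\ge\sum_j\lambda_jT_k(s^j)\ge T_k(S)$. Minimizing over $t\in\tau$ gives
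$$
T_k(\tau)\ge T_k(S). \tag{3}
$$

Form $\tau'$ by choosing, for each $k\ne i$, one member of $S$ that attains $T_k(S)$. Then $|\tau'|\le\min\{m,n-1\}$, and $\tau'$ is consistent with $T_i(\tau')=T$. It is IC because, for $k\neq i$,
$$
T_k(\tau')-c_k=T_k(S)-c_k\le T_k(\tau)-c_k\le T-c_i. \qquad\square
$$

The replacement keeps the action and the principal's payoff, so it turns any optimal contract into an optimal contract of the stated form.

### 3.3 Monotone Likelihood Ratios

The *monotone likelihood ratio property* (MLRP) holds if $p_{aj'}p_{bj}\ge p_{aj}p_{bj'}$ whenever $c_a>c_b$ and $j'>j$. Under this condition, two members of $S$ suffice.

**Corollary 1 (Two payment functions under MLRP).** *Assume MLRP. Let $\langle\tau,i\rangle$ be IC and let $T=T_i(\tau)$. Let $\ell$ and $h$ be the least and greatest elements of $J=\{j:p_{ij}>0\}$. Each of the following sets gives a consistent IC contract for action $i$ with expected payment $T$:*

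1. *$\{Te^\ell/p_{i\ell},\ Te^h/p_{ih}\}$, provided that $p_{kj}/p_{ij}$ is monotone in $j\in J$ for any action $k$ with $c_k=c_i$.*
2. *$\{Tf^\ell,\ Tf^h/p_{ih}\}$, provided that the rewards are distinct.*

Both provisos hold automatically when there are no ties in costs or rewards. Appendix A gives the proof and explains why they appear. Part 2 does not require $\tau$ to be monotone.

## 4 Mixing Restores Classic Contracts

Now let the agent choose any distribution $\psi$ over actions. Write $U_k(t)=T_k(t)-c_k$ and $U_\psi(t)=\sum_k\psi_kU_k(t)$, and define $T_\psi(t)$ in the same way.

DFPS show that ambiguity then has no value. They apply the minimax theorem to an auxiliary game over all payment functions with a given expected payment, and then identify the value of that game. One can instead choose an average of the payment functions already on offer.

**Theorem 2 (Mixed actions).** *Suppose that $\psi$ maximizes $\min_{t\in\tau}U_\psi(t)$ over all mixed actions. Then $\psi$ is a best response to some $\hat t$ in the convex hull of $\tau$ with $T_\psi(\hat t)=\min_{t\in\tau}T_\psi(t)$. The single payment function $\hat t$ thus preserves both parties' payoffs.*

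*Proof.* Let $v=\min_{t\in\tau}U_\psi(t)$. Choose $\hat t$ in the compact convex hull of $\tau$ to minimize the differentiable function
$$
F(t)=\sum_k\big(\max\{0,\,U_k(t)-v\}\big)^2,
$$
and put $g_k=\max\{0,U_k(\hat t)-v\}$. For each $t\in\tau$, the derivative of $F$ at $\hat t$ in the direction $t-\hat t$ is non-negative. This derivative is $2\sum_kg_k(U_k(t)-U_k(\hat t))$, so
$$
\sum_kg_k\big(U_k(t)-v\big)\ \ge\ \sum_kg_k\big(U_k(\hat t)-v\big)\ =\ \sum_kg_k^2 .
$$
If $g\ne0$, the mixed action proportional to $g$ earns more than $v$ under every $t\in\tau$, contradicting the optimality of $\psi$. So $g=0$, and no action earns more than $v$ under $\hat t$.

The mixture $\psi$ earns at least $v$ under each member of $\tau$, and hence under their average $\hat t$. It is therefore a best response and earns exactly $v$. Adding its expected cost gives the claim about payments. $\square$

## Appendix A: Proof of Corollary 1

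*Proof.* Each listed function has expected payment $T$ under action $i$, so only IC needs checking. If $T=0$, both sets equal $\{0\}$ and we conclude as in Theorem 1. Otherwise, inequality (3) for SOP functions reads
$$
T_k(\tau)\ \ge\ \min_{j\in J}\,T\,\frac{p_{kj}}{p_{ij}}. \tag{4}
$$
By MLRP, the ratio is non-increasing on $J$ if $c_k<c_i$ and non-decreasing if $c_k>c_i$.

In part 1, the minimum in (4) is therefore attained at $\ell$ or $h$ for every $k$. No guarantee rises, and IC follows.

In part 2, the function $Tf^\ell$ never pays more than $T$, so it deters every action with $c_k\ge c_i$. Suppose $c_k<c_i$. For $j>h$, MLRP gives $0=p_{ij}p_{kh}\ge p_{ih}p_{kj}$, so $p_{kj}=0$. Hence $Tf^h/p_{ih}$ has expected payment $Tp_{kh}/p_{ih}$ under $k$. This is the minimum in (4), so the guarantee of $k$ does not rise. $\square$

DFPS state these results without the two provisos. The first cannot be dropped, because MLRP does not compare actions of equal cost. Take $p_1=(1,0,0)$, $p_2=(\frac12,0,\frac12)$ and $p_3=(\frac14,\frac12,\frac14)$, with costs $0,1,1$. MLRP holds, and $(0,2,0)$ implements action 3 with $T=1$. Under $\{(4,0,0),(0,0,4)\}$, however, action 2 is guaranteed $2$ and is strictly preferred. The second proviso appears because a step placed between two outcomes with equal rewards is not monotone. Theorem 1 needs neither proviso.
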